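\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}\newcommand{\FF}{\mathbb F}\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\std}{\mathrm{std}}\newcommand{\sgn}{\mathrm{sgn}}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Pic}{Pic}

\title{The number of trigonal curves over finite fields\\ is a polynomial exactly up to genus 7}
\author{Claude}
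\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
We show that the number of trigonal curves of genus $g\geq5$ over $\FF_q$ is a polynomial in $q$ if and only if $g\leq7$. We compute this number for $g\leq7$ over every finite field, and for $g=8,9$ in characteristic at least 5, where a cusp form of weight 6 and level 3 appears.
\end{abstract}

\section{Introduction.}
For $g\geq5$ let $\cT_g\subset\mathcal M_g$ be the moduli space of smooth trigonal curves, and let $|\cT_g(\FF_q)|$ be the number of such curves over $\FF_q$, each weighted by the inverse of its number of automorphisms. Wennink \cite{W} found that $|\cT_5(\FF_q)|=q^{11}+q^{10}-q^8+1$. We determine all the genera in which a formula of this kind holds, and give the formulas.

For $q=p^i$ prime to 6, let $\eps=\pm1$ be congruent to $q$ modulo 3. Let $\theta=z_1^i+z_2^i$, where $z_1z_2=p^5$ and $z_1+z_2$ is the $p$-th Fourier coefficient of the cusp form $\eta(z)^6\eta(3z)^6$.

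\begin{maintheorem}
Let $g\geq5$. Then $|\cT_g(\FF_q)|$ is a polynomial in $q$ if and only if $g\leq7$. For all $q$,
\begin{align*}
|\cT_6(\FF_q)|&=q^{13}+q^{12}+q^{11}-q^{10}+q^2-2,\\
|\cT_7(\FF_q)|&=q^{15}+q^{14}+q^{13}-q^{12}-q^{11}+q^3-q^2+1,
\end{align*}
and for all $q$ prime to $6$,
\begin{align*}
|\cT_8(\FF_q)|&=q^{17}+q^{16}+q^{15}-q^{14}-q^{13}-q^4-q^2-2q-4-\eps-\theta,\\
|\cT_9(\FF_q)|&=q^{19}+q^{18}+q^{17}-q^{15}+4q^3+2q^2+3+q\eps+(q+1)\theta.
\end{align*}
For $g\geq8$ no polynomial agrees with $|\cT_g(\FF_p)|$ at all but finitely many primes $p$.
\end{maintheorem}

Zheng refined Wennink's count by computing the cohomology of $\cT_5$ \cite{Z1}, and she also computed the stable cohomology of $\cT_g$ \cite{Z2}. Curves of genus 6 over $\FF_2$ were enumerated in \cite{HKL}, and the Euler characteristics of $\mathcal M_5$ and $\mathcal M_6$ as Galois representations are given in \cite{BCPS}. For large $g$, building on Zhao's thesis, Kural \cite{K} and Ahlquist \cite{A1} established a secondary term in the count of cubic function fields. Ahlquist \cite{A2} then reached an error term of square root size. To our knowledge no exact formula for $|\cT_g(\FF_q)|$ was known for any $g>5$.

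The analogue of our classification for $\mathcal M_g$ is due to Canning, Larson, Payne and Willwacher \cite{CLPW}, and was extended to $\mathcal M_{g,n}$ in \cite{PW}. There the count is a polynomial exactly when $g\leq8$. So $\mathcal M_8$ has polynomial point count, while its trigonal locus does not. As in \cite{CLPW} we rule out polynomiality by finding a Galois representation that survives in the Euler characteristic. Ours is the character $\eps$, in weight zero, and we show that it survives by a positivity argument. We do not decide whether for $g\geq10$ the count can be a polynomial on a residue class.

Our strategy is as follows. In Section~\ref{sieve} we apply the discriminant-reducing sieve of Bhargava, Shankar and Tsimerman \cite{BST}, in the form used in \cite{K,A2}, and prove an exact symmetry for its terms. The Fourier transform behind this symmetry is that of \cite{TT}, and the symmetry is a relative of the Ohno--Nakagawa identities \cite{N}; Ahlquist \cite{A2} combines these ingredients to obtain estimates. For $g\leq9$ the symmetry reduces the count to triple covers of arithmetic genus at most 0, which we handle in Section~\ref{low}. In Section~\ref{high} we use a different sieve, whose terms all contribute to the multiplicity of $\eps$ with the same sign. The results are combined in Section~\ref{results}.

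\section{Preliminaries.}
Let $k=\FF_q$. Sums over isomorphism classes are always weighted by $1/|\Aut|$, and we call a weighted number a \emph{mass}. The letter $P$ denotes a closed point of $\PP^1_k$, with residue field $k(P)$, and we put $x_P=x^{\deg P}$. We write $1,\sgn,\std$ for the irreducible representations of $S_3$. For a series $\psi$ with coefficients in $\mathbb N$, the plethysm $s_\lambda[\psi]$ is the Hilbert series of the Schur functor $S_\lambda$ of a graded space with Hilbert series $\psi$.

A \emph{triple cover} is a locally free $\cO_{\PP^1}$-algebra $R$ of rank 3. Put $\cE=(R/\cO)^\vee$ and $n(R)=\deg\cE$, so that $\chi(R)=3-n(R)$. In every characteristic the groupoid of triple covers is equivalent to the groupoid of pairs $(\cE,f)$ with $\cE$ of rank 2 and
\[f\in H^0(\Sym^3\cE\otimes\det\cE^{-1}),\]
see \cite[Section 5]{P}. The cover is reduced if and only if $f$ is squarefree over $k(\PP^1)$. A reduced cover has $n\geq0$, with equality only for the constant \'etale algebras, and there are finitely many for each $n$. Let $\omega_P(R)$ be the number of zeros of $f$ in $\PP^1(k(P))$. We put
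\[a_P(R)=\omega_P(R)-1,\qquad \Phi_R(t)=\prod_P(1-a_P(R)t_P).\]
If $R$ is \'etale at $P$, then $a_P$ is the trace of Frobenius on $\std$. For $\sigma\in S_3$ we accordingly write $\omega(\sigma)$ for its number of fixed points and $a(\sigma)=\omega(\sigma)-1$.

Let $M_n$ be the mass of smooth triple covers with $n(R)=n$. A trigonal curve of genus $g\geq5$ has a unique $g^1_3$. A disconnected smooth cover with $n=g+2$ is the union of $\PP^1$ and a hyperelliptic curve of genus $g+1$, and these curves have mass $q^{2g+1}$ in every characteristic \cite{B}. Therefore
\begin{equation}\label{MT}
M_{g+2}=(q^3-q)\bigl(|\cT_g(k)|+q^{2g+1}\bigr)\qquad(g\geq5).
\end{equation}
It will be convenient to work with
\[N(x)=\sum_nN_nx^n=\frac{\sum_nM_nx^n}{(1-x)(1-qx)}.\]

\section{The sieve and its symmetry.}\label{sieve}
\begin{lemma}\label{sievelemma}
We have $N(x)=\sum_Rx^{n(R)}\Phi_R(x)$, where $R$ runs over the reduced triple covers.
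\end{lemma}
\begin{proof}
We recall the argument of \cite[Section 9]{BST}. Let $\varpi$ be a uniformizer at $P$. The subrings of $R$ of colength one at $P$ correspond to the zeros of $f$ modulo $P$. After moving the zero to $(1:0)$, passing to the subring is the operation
\begin{equation}\label{subring}
(\varpi f_0,f_1,f_2,f_3)\longmapsto(f_0,f_1,\varpi f_2,\varpi^2f_3)
\end{equation}
on coefficients. Hence the overrings of colength one correspond to the $k(P)$-points above $P$ at which the divisor $f=0$ in $\PP(\cE)$ is singular.

If $f(P)\neq0$, there is no such point when $R$ is smooth above $P$, and exactly one otherwise. If $f=\varpi f'$, then $R=\cO+\varpi R'$ is singular and there are $\omega_P(R')$ such points. So the indicator function of smoothness above $P$ is $1$, minus the number of overrings, plus $\omega_P(R')-1$ in the second case. We multiply over all $P$ and order the sum by the larger ring. This gives the local factor $1-\omega_Px_P+(\omega_P-1)x_P^2=(1-x_P)(1-a_Px_P)$, and $\prod_P(1-x_P)=(1-x)(1-qx)$.
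\end{proof}

\begin{definition}
For a reduced divisor $S$ of degree $d$ on $\PP^1$, let $A_n(S)$ be the sum of $a_S(R)=\prod_{P\in S}a_P(R)$ over the reduced covers with $n(R)=n$. We put
\[\phi(j)=(q+1)q^{\lceil j/3\rceil}+q^{j+1-2\lceil j/3\rceil},\qquad
\tilde A_n(S)=A_n(S)+\frac{q^d+1-\phi(n+d)}{(q-1)^2(q^2-1)}.\]
\end{definition}

\begin{proposition}\label{fe}
If $n\geq0$ and $d\leq n+5$, then $\tilde A_n(S)=q^{2n+4-d}\tilde A_{d-4-n}(S)$.
\end{proposition}
\begin{proof}
\textbf{Duality.} Fix $\cE$ of degree $n$, and put $\mathcal N=\det\cE\otimes\omega_{\PP^1}(S)$. Call a map $v:\Sym^3\cE\to\mathcal N$ \emph{special} if at each $P\in S$ it is a multiple, possibly zero, of evaluation at a point of $\PP^1(k(P))$. Equivalently, the induced map $\bar v:\Sym^2\cE\to\mathcal Hom(\cE,\mathcal N)$ has rank at most one on $S$. We claim that
\begin{equation}\label{poisson}
\sum_fa_S(f)=q^{2n+4-d}\,|\{v\text{ special}\}|,
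\end{equation}
where $f$ runs over all forms. Expanding $\prod(\omega_P-1)$ writes the left side as an alternating sum over subdivisors $S'\subset S$ and choices of a point in each fibre over $S'$. Each summand is the number of forms vanishing at the chosen points. By Riemann--Roch and Serre duality this is $q^{2n+4-\deg S'}$ times the number of $v$ that are multiples of the chosen evaluations on $S'$ and vanish on $S-S'$. A given $v$ is thus counted with weight $q^{2n+4-d}$ times the product over $P\in S$ of
\[|\{\text{points whose evaluation has $v(P)$ as a multiple}\}|-q^{\deg P}\,\mathbf 1_{v(P)=0}.\]
This product is 1 if $v$ is special and 0 otherwise, which proves the claim.

We sum (\ref{poisson}) over all $\cE$ whose line subbundles have degree at most a large integer $T$. In the next two steps all masses are multiplied by $(q-1)^2$. The extensions $0\to L\to\cE\to L'\to0$ with $\deg L=l$ then have mass $q^{n-2l-1}$, and our bundles $\cE$ have total mass $\mathfrak b=(1-q^{n-2T-1})/(q^2-1)$. In the sums below $l$ is bounded from below, so the condition on $\cE$ amounts to $l\leq T$.

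\smallskip\noindent\textbf{Degenerate $f$.} A nonzero $f$ that is not squarefree is a section of $L^2\otimes\cE\otimes\det\cE^{-1}$ for a unique subbundle $L$. Let $u\in H^0(L)$ be its image under $\cE\to L'$.

If $u=0$, then $f$ is a section of a line bundle of degree $3l-n$, and $a_S(f)$ is $q^d$ if $f$ vanishes on $S$ and 0 otherwise. If $u\neq0$, then $f$ is a splitting of the extension along $u:L'L^{-1}\to L'$. For given $u$, the pairs $(\cE,f)$ are classified by the group $\Ext^1(L'/uL'L^{-1},L)$ of order $q^l$. Where $u(P)\neq0$ we have $a_P=1$. Where $u(P)=0$ we have $a_P=q^{\deg P}$ if the extension class vanishes modulo $P$, and $a_P=0$ otherwise. So $a_S$ has average 1. Including $f=0$, the degenerate forms contribute
\[q^d\mathfrak b+\sum_{\frac{n+d}3\leq l\leq T}q^{n+d-2l-1}(q^{3l-n-d+1}-1)+\sum_{0\leq l\leq T}q^l(q^{l+1}-1)=\frac{q^{2T+3}+q^d+1-\phi(n+d)}{q^2-1}.\]

\noindent\textbf{Degenerate $v$.} If $\bar v$ has generic rank one, then $v$ is a nonzero element of $\Hom(L'^3,\mathcal N)$ for a unique quotient $L'$, and it is special. The line bundle here has degree $3l-2n+d-2$.

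Suppose that $\bar v$ has generic rank two with kernel $L^2$. Then $v$ factors through $\Sym^3\cE/L^2\cE$, an extension of $L'^3$ by $LL'^2$. Its restriction to $LL'^2$ is nonzero, and $v$ is special if and only if this restriction vanishes on $S$. This leaves $q^{l-n-1}-1$ restrictions, with $l\geq n+2$. As $\Ext^1(L'^3,\mathcal N)=0$ in this range, each extends in $q^{3l-2n+d-1}$ ways. Including $v=0$, we get
\begin{multline*}
\mathfrak b+\sum_{\frac{2n+2-d}3\leq l\leq T}q^{n-2l-1}(q^{3l-2n+d-1}-1)+\sum_{n+2\leq l\leq T}q^{l-n+d-2}(q^{l-n-1}-1)\\
=\frac{q^{2T-2n+d-1}+q^d+1-\phi(2d-4-n)}{q^2-1}.
\end{multline*}
The terms depending on $T$ cancel in (\ref{poisson}). It remains to show that the other special pairs $(\cE,v)$ have mass $A_{n^*}(S)$, where $n^*=d-4-n\leq1$.

\smallskip\noindent\textbf{Nondegenerate $v$.} The kernel of $\bar v$ now cuts out a reduced double cover $\pi:D\to\PP^1$ inside $\PP(\cE)$, with a line bundle $I=\cO(1)|_D$ such that $\pi_*I=\cE$. Write $\pi_*\cO_D/\cO=\cO(-e)$, so that $e\geq0$. The map $v$ factors through $\pi_*I^3$, and is therefore a section of $I^{-3}\otimes\pi^*\mathcal N(e)$. Moreover $\bar v$ is the surjection to $\pi_*I^2$ followed by multiplication by $v$. So $v$ defines a Cartier divisor $J$ on $D$, of degree $d+n^*-e$, and is special if and only if $\pi_*J\geq S$. In particular $e\leq n^*$, which settles the case $n^*<0$.

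The required mass is the sum over $(D,J)$ of the number of $I$ with $I^3\cong\pi^*\mathcal N(e)(-J)$. Since $e\leq1$, the group $\Pic D$ is free. There is exactly one $I$ if $D$ is irreducible. If $D$ has two components, there is one $I$ when the two degrees of $J$ are congruent modulo 3, and none otherwise.

Let $e=0$, so that $D$ is constant, and detect this congruence with cube roots of unity. We find that the pairs with $\pi_*J=\sum j_PP$ contribute
\[\frac16\sum_{\sigma\in S_3}\prod_P\operatorname{tr}(\sigma^{\deg P}\mid\Sym^{j_P}\std).\]
Here the transpositions account for the nonsplit $D$. For $n^*=0$ we have $\pi_*J=S$, and we obtain $A_0(S)$.

Let $n^*=1$. The smooth $D$ with $e=1$ contribute the sum of $a_S$ over the covers $\PP^1\sqcup D$, which are all the smooth triple covers with $n=1$. Every other $D$ is either constant, with $\pi_*J=S+Q$ for a rational point $Q$, or is a constant cover pinched above $Q$, with $\pi_*J=S$. The pinched cover contributes only if $Q\notin S$, since no Cartier divisor of degree one passes through the node. As $\Sym^2\std=1+\std$, for each $Q$ the two kinds together give
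\[\frac16\sum_\sigma\omega(\sigma)\prod_{P\in S,\,P\neq Q}a(\sigma^{\deg P}).\]
By (\ref{subring}) a constant cover has $\omega(\sigma)$ subrings of colength one at $Q$, each with $a_Q=1$. These are the singular reduced covers with $n=1$, so the total is $A_1(S)$.
\end{proof}

Let $\mu$ be the M\"obius function on divisors. For $d\geq3$ we define
\[\nu(n,d)=\frac1{q^3-q}\sum_{\deg S=d}\mu(S)A_n(S),\qquad \nu_m=\sum_{d\geq3}\nu(m-d,d).\]
The sum of $\mu(S)$ over the divisors of degree $d$ is the coefficient of $t^d$ in $(1-t)(1-qt)$, so it vanishes for $d\geq3$. Proposition~\ref{fe} therefore gives
\begin{equation}\label{sym}
\nu(n,d)=q^{2n+4-d}\,\nu(d-4-n,d)\qquad(3\leq d\leq n+5),
\end{equation}
and in particular $\nu(n,d)=0$ for $3\leq d\leq n+3$.

\begin{lemma}\label{formula}
For all $q$ and all $g\geq5$,
\[|\cT_g(k)|=q^{2g+1}+q^{2g}+q^{2g-1}-\kappa_g+\nu_{g+2}-(q+1)\nu_{g+1}+q\nu_g,\]
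where $\kappa_{3j}=q^{5j}$, $\kappa_{3j+1}=q^{5j+1}(q+1)$ and $\kappa_{3j+2}=q^{5j+3}(q+1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{sievelemma}, $N_m=\sum_S\mu(S)A_{m-\deg S}(S)$. Let $m\geq2$. For $d\leq2$ Proposition~\ref{fe} determines $A_{m-d}(S)$, because its dual term is zero. Using $\phi(j+3)=q\phi(j)$ we obtain
\begin{equation}\label{Nm}
N_m=\frac{q^{2m+1}+q^{2m-1}(q^2+q+1)-1-q^{2m+1}\phi(-4-m)}{q-1}+(q^3-q)\nu_m.
\end{equation}
For $m=3j,\,3j+1,\,3j+2$, the term $q^{2m+1}\phi(-4-m)$ equals $q^{5j}(q+2)$, $q^{5j+1}(q^2+q+1)$ and $q^{5j+3}(2q+1)$ respectively. Now substitute $M_m=N_m-(q+1)N_{m-1}+qN_{m-2}$ in (\ref{MT}).
\end{proof}

\section{The case of genus at most 9.}\label{low}
By (\ref{sym}), to find $\nu_m$ for $m\leq11$ we only need the series
\[F_n(t)=\sum_{R\text{ reduced},\ n(R)=n}\Phi_R(t)\qquad(n=0,1,2).\]
For $d\geq3$ the coefficient of $t^d$ in $F_n$ is $(q^3-q)\nu(n,d)$.

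Let $\mathfrak l=\bigoplus\mathfrak l_j$ be the free Lie algebra on $\std$. By the Poincar\'e--Birkhoff--Witt theorem, $1-a(\sigma)t=\prod_j\det(1-t^j\sigma\mid\mathfrak l_j)$. By Witt's character formula, the multiplicities of $1,\sgn,\std$ in $\mathfrak l$ have generating series
\begin{align*}
\alpha&=t^5+t^6+3t^7+4t^8+9t^9+15t^{10}+31t^{11}+\cdots,\\
\beta&=t^2+t^4+t^5+2t^6+3t^7+6t^8+9t^9+18t^{10}+31t^{11}+\cdots,\\
\gamma&=t+t^3+t^4+2t^5+3t^6+6t^7+10t^8+19t^9+33t^{10}+62t^{11}+\cdots.
\end{align*}
For $\psi=\sum\psi_jt^j$ we write $[\psi]_z=\prod_j(1-zt^j)^{\psi_j}$ and $[\psi]_{z,z'}=[\psi]_z[\psi]_{z'}$. We put
\[\Lambda_\sigma=\prod_j\det(1-qt^j\sigma\mid\mathfrak l_j),\qquad\Xi=[\alpha+\gamma]_{1,q},\qquad r=\frac{1-t}{[\alpha+\gamma]_1}=1+t^3+t^4+3t^5+\cdots.\]

Let $R$ be smooth and generically \'etale. Comparing Euler factors gives
\begin{equation}\label{artin}
\Phi_R(t)=\prod_jL(\mathfrak l_j,t^j)^{-1}\prod_{P\text{ ramified}}r_P(t_P),
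\end{equation}
where $L$ denotes the Artin $L$-function attached to the Galois closure of $R$. Here $r_P=r$ if inertia has order 2. At a tame point of total ramification $r_P=1/([\alpha]_1[\beta]_{\eps^{\deg P}})$, since the discriminant of $y^3-\varpi$ is $-3$ times a square. For a constant cover with Frobenius $\sigma$ we get $\Phi_R=(1-a(\sigma)t)\Lambda_\sigma$.

By (\ref{subring}), a subring of colength one of a smooth cover has $a_P=1$ if it comes from a simple zero, and $a_P=0$ if it comes from a multiple zero. If $R$ is \'etale at $P$, its subrings of colength two are $\cO+\varpi R$, with $a_P=q^{\deg P}$, and $\omega_P$ others, with $a_P=1$.

\begin{lemma}\label{F01}
We have $F_0=\frac16\sum_\sigma(1-a(\sigma)t)\Lambda_\sigma$ and
\[F_1=\frac{(q+1)(1-t)}6\sum_\sigma\omega(\sigma)\Lambda_\sigma+
\begin{cases}\Xi\bigl(\frac{q^2+q}2r(t)^2+\frac{q^2-q}2r(t^2)\bigr)&q\text{ odd},\\[2pt]
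(q^2-1)\,\Xi\,r+(1-t)(1-qt)&q\text{ even}.\end{cases}\]
The two expressions for $F_1$ agree modulo $t^9$.
\end{lemma}
\begin{proof}
The first term of $F_1$ comes from the subrings of constant covers. The second comes from the covers $\PP^1\sqcup D$ with $D$ a smooth conic. For odd $q$ each reduced branch divisor of degree 2 carries mass 1. For even $q$ the separable $D$ have one branch point and total mass $q^2-1$. There is also one inseparable $D$, for which $a_P=1$ for all $P$. The last statement follows by expanding.
\end{proof}

For an elliptic curve $E/k$ with Frobenius eigenvalues $z,\bar z$, put
\[e_2=|E(k)[2]|-2,\qquad e_3=|E(k)[3]|-1,\qquad\varrho_E=s_4[r]+e_2\,s_{2,2}[r].\]
Put also $b_j=\omega(\sigma^j)(1-t^j)/(1-a(\sigma^j)t^j)$ for $j=1,2$.

\begin{lemma}\label{F2}
Let $q$ be prime to $6$. Modulo $t^{12}$, the series $F_2$ is the sum of the following contributions, ordered by the normalization of the cover.
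\begin{enumerate}
\item A constant cover:
\[\frac16\sum_\sigma(1-a(\sigma)t)\Lambda_\sigma\Bigl(\frac{q^2+q}2b_1^2+\frac{q^2-q}2b_2+(q+1)\Bigl(b_1+\frac{1-qt}{1-a(\sigma)t}\Bigr)\Bigr).\]
\item A line and a conic: $\displaystyle\Xi\Bigl((q^3-q)\frac{(1-t)(2-t)}{1-2t}s_2[r]+(q^2+q)\frac{2-t}{1-t}r^2\Bigr)$.
\item A line and a curve of genus one: $\displaystyle(q^3-q)\,\Xi\sum_E\varrho_E/[\beta+\gamma]_{z,\bar z}$.
\item A rational curve, simply branched: $\displaystyle(q^3-q)[\alpha]_{1,q}\sum_Ee_3\,\varrho_E/[\beta]_{z,\bar z}$.
\item A rational curve with one point of total ramification: $(q^3-q)[\alpha]_q\,s_2[r]/[\beta]_\eps$.
\item A rational curve with two such points:
$\displaystyle\frac{[\alpha]_q}{[\beta]_\eps}\Bigl(\frac{q^2+q}2\frac{[\beta]_{\eps q}}{[\alpha]_1}+\frac{q^2-q}2\frac{[\beta]_{-\eps q}}{[\alpha]_{-1}}\Bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case 1 the subring has colength one at two rational points, colength one at a point of degree 2, or colength two at a rational point. In case 2 it has colength one at a rational point $Q$. Summing over the subrings at $Q$ multiplies $\Phi_R$ by $3(1-t)/(1-2t)$, by $1-t$, or by $(2-t)/(1-t)$, according as $Q$ is split, inert or ramified in the conic. Split and inert points are equally numerous.

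In case 3 the double covers $D$ with Jacobian $E$ have mass $(q^3-q)/|\Aut E|$. Their branch points form an $E[2]$-torsor, on which Frobenius acts with a uniformly distributed translation part. The representations of $S_4$ that are trivial on the Klein group are $(4)$, $(2,2)$ and $(1^4)$. So the average of $\prod r(t_P)$ is $\varrho_E\pm s_{1^4}[r]$, and $s_{1^4}[r]=O(t^{12})$. In case 4 the quadratic resolvent is such a $D$, and $L(\std,t)=1$. By class field theory the covers with resolvent $D$ correspond to the $e_3/2$ pairs of inverse characters of order 3 of $\Pic D/\Pic\PP^1$.

In cases 5 and 6 each choice of branch points carries mass 1. In case 5 the resolvent is a conic. In case 6 it is constant, with Frobenius $\eps$ if the two points are rational and $-\eps$ if they are conjugate. In each case we apply (\ref{artin}).
\end{proof}

To evaluate cases 3 and 4, write $1/[\psi]_{z,\bar z}=\sum_{i\geq j}s_{i,j}[\psi]\,q^j\chi_{i-j}$, where $\chi_j$ is the trace of Frobenius on $\Sym^jH^1(E)$. We use the Eichler--Shimura--Deligne formula \cite{D} for $Y(1)$, $Y_1(2)$, $Y_1(3)$ and $Y_1(6)$. For $j>0$ it says that the sum of $\chi_j$ over the modular curve is minus the trace on cusp forms of weight $j+2$, minus a term for each cusp. For the first two curves the sum vanishes for odd $j$, and each cusp gives 1 for even $j$. For the last two, half of the cusps give 1 and half give $\eps^j$. Modulo $t^{10}$ we need only the following sums over $E$, in which the only cusp form is $\eta(z)^6\eta(3z)^6$.
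\[\begin{array}{c|cccccc}
j&0&1&2&3&4&5\leq j\leq9\\\hline
\sum\chi_j&q&0&-1&0&-1&-1\text{ ($j$ even)},\ 0\text{ ($j$ odd)}\\
\sum e_2\chi_j&-1&0&-1&0\\
\sum e_3\chi_j&q-1&-1-\eps&-2&-1-\eps&-2-\theta\\
\sum e_2e_3\chi_j&-2&-1-\eps
\end{array}\]
After division by $q^3-q$, the contributions in Lemma~\ref{F2} have the following coefficients.
\[\begin{array}{c|cc}
\text{cases}&t^8&t^9\\\hline
1&3q^3-37q^2+56q-31&13q^3-64q^2+128q-77\\
2,3&-2q^3+34q^2-73q+58&-8q^3+62q^2-166q+124\\
4,5,6&-3q^2+17q-27-\eps-\theta&-6q^2+37q-47-\eps
\end{array}\]

\begin{lemma}\label{values}
For all $q$ we have $\nu_2=\nu_3=0$ and
\[\nu_4=-1,\quad\nu_5=0,\quad\nu_6=-1,\quad\nu_7=-q,\quad\nu_8=-2,\quad\nu_9=q^3-2q-1.\]
For $q$ prime to $6$ we have
\[\nu_{10}=q^3-3q^2-3q-5-\eps-\theta,\qquad\nu_{11}=2q^3-2q^2-7q-2-\eps.\]
\end{lemma}
\begin{proof}
We list the values $\nu(n,d)$ with $n+4\leq d\leq11-n$; all others with $n+d\leq11$ are zero.
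\[\begin{array}{c|cccc}
d&n=0&n=1&n=2&n=3\\\hline
4&-1\\
5&0&0\\
6&-1&-q&-q^2\\
7&0&q^2&q^3&0\\
8&-2&-3q&q^3-6q^2-\eps-\theta&-3q^3\\
9&q-1&3q^2-4q-1&5q^3-8q^2-q-\eps\\
10&q-4&7q^2-9q\\
11&-q^2+3q-2
\end{array}\]
The first two columns are the expansions of Lemma~\ref{F01}, with $q$ odd for $\nu(1,9)$ and $\nu(1,10)$. The entries $\nu(2,8)$ and $\nu(2,9)$ come from the previous table. The remaining entries follow from (\ref{sym}). Summing along antidiagonals gives the lemma.
\end{proof}

\section{The case of higher genus.}\label{high}
In this section varieties are defined over $\QQ$, and the characteristic of $k$ is large in terms of the power of $x$ under consideration. Fix a prime $\ell\neq3$. A virtual $\ell$-adic Galois representation is determined by its Frobenius traces at almost all primes. We therefore identify the point count of a variety $X$ with the class $[X]$ of $H^*_c(X)$. We identify $q$ with $\QQ_\ell(-1)$, and $\eps$ with the quadratic character of $\QQ(\sqrt{-3})$. All our classes have weights at least 0. We write $W_0$ for the part of weight zero.

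\begin{definition}
We write $\mathfrak m(\cdot)$ for the multiplicity of $q\eps$ in a class, and put $h_g=\mathfrak m(M_{g+2})$.
\end{definition}
By (\ref{MT}), for $g\geq5$ the multiplicity of $\eps$ in $[\cT_g]$ is $-h_g$. We have $M_0=1$ and $M_1=q^2$. By (\ref{MT}), (\ref{Nm}) and Lemma~\ref{values}, the character $\eps$ occurs in no $M_n$, hence in no $N_n$. It follows that
\begin{equation}\label{hg}
\sum_gh_gx^{g+2}=(1-x)\,\mathfrak m(N(x)),\qquad h_g=0\ \ (g<8),\qquad h_8=1.
\end{equation}
We will show that $\mathfrak m(N(x))$ is a sum of series with increasing coefficients.

Let $G=S_3$. We consider $w=b+c+e+m$ labelled points of $\PP^1$: there are $b$ \emph{branch points}, with $b$ even, $c$ points \emph{of type} $\std$, $e$ points \emph{of type} $\sgn$, and $m$ \emph{heavy points}. Let $Y\subset(\PP^1)^w$ be the open set where the heavy points differ from each other and from the branch points. Let $Y^\circ\subset Y$ be the locus where all points are distinct. The finite \'etale cover $H^\circ\to Y^\circ$ parametrizes $G$-covers of $\PP^1$, possibly disconnected, with inertia of order 2 at the branch points and no other ramification, together with a point above each of the remaining $c+e+m$ points. Let $H$ be the normalization of $Y$ in $H^\circ$. It has an action of
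\[\Gamma=S_b\times(G\wr S_c)\times(G\wr S_e)\times(G\wr S_m).\]

\begin{lemma}\label{points}
Let $y$ be a geometric point of $Y$, with $b_P$ branch points at $P$. The points of $H$ above $y$ correspond, compatibly with $\Gamma$ and the Galois action, to isomorphism classes of the following data: a smooth $G$-cover $X\to\PP^1$; for each $P$ a $G$-equivariant quotient $\Omega_P$ of the fibre of $X$; and a point of $\Omega_P$ for each labelled point at $P$ that is not a branch point. The only conditions are the following.
\[\begin{array}{c|ccc}
\text{order of inertia at }P&|\Omega_P|=6&|\Omega_P|=3&|\Omega_P|=1\\\hline
1&b_P=0&b_P=2,4,\ldots&b_P=4,6,\ldots\\
2&&b_P=1,3,\ldots&b_P=3,5,\ldots\\
3&&&b_P=2,4,\ldots
\end{array}\]
\end{lemma}
\begin{proof}
Take a limiting admissible cover. Its part over the main component is $X$, and $\Omega_P$ is the set of connected components of its part over the tree attached at $P$. This construction is algebraic, so it suffices to check over $\mathbb C$ that it is a bijection.

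The points above $y$ are the orbits on a nearby fibre of the product of the pure braid groups of small discs around the points $P$. On one disc the cover is given by $b_P$ transpositions with prescribed product. The set $\Omega_P$ records the subgroup they generate, and the table lists the possibilities. For a subgroup of order at most 2 there is only one tuple. The tuples that generate $S_3$ and have a given product form one braid orbit, by the Clebsch--Hurwitz theorem (see \cite{Kl}). The cube of an elementary braid fixes every tuple of transpositions in $S_3$, so they also form one pure braid orbit. Finally, pushing a marked point around the punctured disc moves it transitively within its component of the cover.
\end{proof}

In $R(G)[[x]]$ we put
\[\Delta=(1-x\,\std+x^2\sgn)(1-x^2\sgn)=1-x\,\std+x^3\std-x^4,\qquad V=\frac{x^3\std-x^4}{\Delta}.\]
Evaluating on the three conjugacy classes shows that $V=V_1+V_\sgn\,\sgn+V_\std\,\std$, where
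\begin{equation}\label{V}
\begin{gathered}
(1-x)V_\std=\frac{x^3}{(1-x^2)(1-x^3)},\qquad(1-x)V_\sgn=\frac{x^4}{(1-x^3)(1-x^4)},\\
(1-x)V_1=\frac1{1-x^4}\Bigl(x^5+\frac{x^7}{1-x^3}\Bigr).
\end{gathered}
\end{equation}
So $V$ is a graded representation of $G$, and its three multiplicity series have nondecreasing coefficients. (It is the space of generators of the Lie algebra $\mathfrak l_{\geq3}$, which is what motivates the construction.) Let $\Theta$ be the graded representation $\std^{\otimes c}\otimes\sgn^{\otimes e}\otimes V^{\otimes m}$ of $\Gamma$, twisted by the sign characters of $S_c$, $S_e$ and $S_m$.

\begin{lemma}\label{second}
We have
\[N(x)=\sum_{b,c,e,m}(-1)^{c+e+m}x^{b/2+c+2e}\,[(H^*_c(H)\otimes\Theta)^\Gamma].\]
\end{lemma}
\begin{proof}
By the trace formula and Lemma~\ref{points}, the right side is a sum over the $G$-covers $X$ defined over $k$ of a product of local factors. We write $x$ for $x_P$, and evaluate characters at the Frobenius of $P$.

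The points of type $\std$ at $P$ give $\det(1-x\,\mathrm{Frob})$ on the space of equivariant maps $\Omega_P\to\std$. The points of type $\sgn$ give the analogous determinant with $x^2$ and $\sgn$. Together they give $\Delta$, $1-x$ or $1$, according as $|\Omega_P|$ is 6, 3 or 1. A heavy point requires $b_P=0$ and gives a further factor $-V$. An unramified fibre has three quotients of size 3, permuted with character $1+\std$. For inertia of order 1, 2 and 3 the local factors are therefore
\begin{gather*}
\Delta(1-V)+x(1+\std)+\frac{x^2}{1-x}=\frac1{1-x},\qquad
x^{1/2}+\frac{x^{3/2}}{1-x}=\frac{x^{1/2}}{1-x},\qquad\frac x{1-x}.
\end{gather*}
The $G$-covers correspond to the smooth triple covers $R$, and $2n(R)$ is the degree of the discriminant. So the product over all $P$ is $x^{n(R)}/((1-x)(1-qx))$.
\end{proof}

The varieties $H$ are singular, but this does not affect weight zero. Consider one of the two standard birational maps
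\[\overline{\mathcal M}_{0,w}\to(\PP^1)^{w-3},\qquad\overline{\mathcal M}_{0,w+1}\to\PP^{w-2}.\]
The first sends three of the points to $0,1,\infty$. The target of the second is the space of $w$ points of $\mathbb A^1$, not all equal, modulo affine transformations. Both targets are stratified by recording which points coincide.

\begin{lemma}\label{wzero}
Let $Z$ be an open union of strata in the target, and fix a finite \'etale cover of the open stratum. Let $K$ be the normalization of $Z$ in this cover, and let $U$ be the normalization of the preimage of $Z$. Then $U$ has quotient singularities, and $W_0H_c^*(K)\to W_0H_c^*(U)$ is an isomorphism.
\end{lemma}
\begin{proof}
We work over $\mathbb C$. The preimage of a stratum $Z_0$ is $Z_0\times B$, where $B$ is a product of spaces $\overline{\mathcal M}_{0,j}$, and it is open in a closed boundary stratum. By Abhyankar's lemma, $U$ is locally a quotient of a polydisc by a finite diagonal group. So the reduced preimage of $Z_0$ in $U$ is normal, and is finite \'etale over the product of $Z_0$ with the interior of $B$.

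The fundamental group of this product is a product. Hence each component of the preimage has the form $(Z'\times B')/A$, with $A$ finite, $Z'\to Z_0$ finite \'etale, and $B'$ a connected projective variety with quotient singularities. The cohomology of $B'$ is pure, so $W_0H_c^*$ of the component equals $W_0H_c^*(Z'/A)$. Since $U\to K$ has connected fibres, the union of the varieties $Z'/A$ maps finitely and bijectively to the preimage of $Z_0$ in $K$. The lemma thus holds over each stratum, and therefore over $Z$.
\end{proof}

\begin{lemma}\label{few}
The sum of the terms of Lemma~\ref{second} with $m\leq1$ does not contain $q\eps$.
\end{lemma}
\begin{proof}
For $m=1$ we move the heavy point to $\infty$, at the cost of a factor $q+1$. For $m=0$ we sum over what happens at $\infty$. In both cases the local factor at $\infty$ depends only on the inertia there and, if that is trivial, on a virtual character of $G$.

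Let $K$ be the analogue of $H$ for $w$ points of $\mathbb A^1$, none of them heavy, with prescribed inertia at $\infty$ and with a point chosen above $\infty$ if this inertia is trivial. Here $b$ may be odd. Lemma~\ref{points} applies to $K$ with the same proof. So our sum is a $\mathbb Z[q]$-linear combination of isotypic parts of classes $[K]$, and it suffices to show that these contain neither $\eps$ nor $q\eps$.

If $w\leq1$, then $K$ is a disjoint union of copies of $\mathbb A^w$. If $w\geq2$, the affine group acts and $K=\mathbb A^1\times K_0$, where $K_0$ is finite over $\mathbb A^{w-1}$ and each of its geometric components is a cone with a single vertex. The projectivization $K_1$ of $K_0$ is the normalization of $\PP^{w-2}$ in a cover as in Lemma~\ref{wzero}. Equivariantly,
\[[K]=q\bigl([H^0(K_1)]+(q-1)[K_1]\bigr).\]
In this case the variety $U$ of Lemma~\ref{wzero} is projective with quotient singularities, so $W_0H^*(K_1)=H^0(K_1)$. Hence $[K]$ has only weights at least 3.
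\end{proof}

Now let $m\geq2$ and $b>0$. Sending two heavy points and one branch point to $0,\infty,1$ gives $H=\mathrm{PGL}_2\times H'$. The group $\Gamma$ acts on the quotient $H'$, and $[H]=(q^3-q)[H']$ equivariantly. We write $H'=H'_2\sqcup H'_6$, according to the order of the geometric monodromy group of the generic cover. Note that $H'_6$ is empty unless $b\geq4$.

We use the following theorem of Koll\'ar \cite[Corollary 10.15]{Ko}. Let $\varphi:\tilde U\to Z$ be a surjective morphism of complex projective varieties, with $\tilde U$ smooth. Let $D$ be a simple normal crossings divisor on $\tilde U$ such that $D-\varphi^*A$ is supported on $D$ and has coefficients in $[0,1)$, for some ample $\QQ$-divisor $A$. Then the sheaves $R^j\varphi_*\omega_{\tilde U}(D)$ are torsion free and have no higher cohomology.

\begin{lemma}\label{vanish}
The character $\eps$ does not occur in $H_c^*(H'_2)$. The part of $W_0H^i_c(H'_6)$ on which $G^{c+e}$ acts through $\std^{\otimes c}\otimes\sgn^{\otimes e}$ vanishes unless $i=w-3$.
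\end{lemma}
\begin{proof}
The strata of $H'_2$ are finite \'etale covers of spaces $\mathcal M_{0,j}$, parametrizing double covers together with points in their fibres and discrete labels. They extend to finite \'etale covers over $\mathbb Z_3$. Since $\mathcal M_{0,j}$ has a normal crossings compactification over $\mathbb Z$, their cohomology is unramified at 3. But $\eps$ is ramified at 3.

For the second statement we work over $\mathbb C$. Let $Z=(\PP^1)^{b+m-3}$ record the branch points and the heavy points. Let $Z_\infty\subset Z$ be the divisor where a heavy point meets another of these points. It is ample, because $\infty$ is a heavy point. The variety $H'_6$ is finite over $(Z-Z_\infty)\times(\PP^1)^{c+e}$.

Normalize $\overline{\mathcal M}_{0,w}$ in $H'_6$, and choose a $G^{c+e}$-equivariant resolution $\tilde U$ in which the reduced preimage $D$ of $Z_\infty$ has simple normal crossings. Let $\varphi:\tilde U\to Z$ be the projection. The cohomology of a variety with quotient singularities injects into that of a resolution. With Lemma~\ref{wzero} and Hodge theory this gives equivariant injections
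\[W_0H^i_c(H'_6)\hookrightarrow W_0H^i_c(\tilde U-D)\hookrightarrow H^i(\tilde U,\cO(-D))=H^{w-3-i}(\tilde U,\omega_{\tilde U}(D))^\vee.\]

Koll\'ar's theorem applies with $A$ a small multiple of $Z_\infty$. A general fibre of $\varphi$ is birational to a disjoint union of powers $X^{c+e}$ of connected $G$-covers $X$. The group $G$ acts trivially on $H^1(X,\omega_X)$. By the K\"unneth formula, the isotypic part of $R^j\varphi_*\omega_{\tilde U}(D)$ for $\std^{\otimes c}\otimes\sgn^{\otimes e}$ is generically zero for $j>0$. Being torsion free, it is zero. The part with $j=0$ has no higher cohomology. So this isotypic part of $H^j(\tilde U,\omega_{\tilde U}(D))$ vanishes for all $j>0$.
\end{proof}

\begin{proposition}\label{positive}
We have $h_g\geq1$ for $g=8$ and for all $g\geq10$.
\end{proposition}
\begin{proof}
Decompose $V^{\otimes m}$ under $G\wr S_m$. The irreducible representations are indexed by triples of partitions $\lambda=(\lambda^1,\lambda^2,\lambda^3)$ of total size $m$, and their graded multiplicities are
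\[s_\lambda[V]=s_{\lambda^1}[V_1]\,s_{\lambda^2}[V_\sgn]\,s_{\lambda^3}[V_\std].\]
We apply $\mathfrak m$ to Lemma~\ref{second}. The terms with $m\leq1$ contribute nothing, by Lemma~\ref{few}. Neither do those with $b=0$, for which $H$ is a disjoint union of copies of $Y$ and the cohomology is of Tate type. In the other terms, the multiplicity of $q\eps$ in $(q^3-q)[H']$ is minus that of $\eps$ in $[H']$. By Lemma~\ref{vanish}, every occurrence of $\eps$ is then counted with the sign
\[(-1)^{c+e+m}\cdot(-1)\cdot(-1)^{w-3}=(-1)^b=1.\]
It follows that
\[\mathfrak m(N(x))=\sum_{|\lambda|\geq2}C_\lambda(x)\,s_\lambda[V]\qquad\text{with }C_\lambda\in x^2\mathbb N[[x]].\]

By (\ref{V}), we can regard $V_1$, $V_\sgn$ and $V_\std$ as free graded $\QQ[y]$-modules, with $\deg y=1$. Then $s_\lambda[V]$ is the Hilbert series of a direct summand of a free module over the symmetric polynomials in $y_1,\ldots,y_m$. Such a summand is free. As $m\geq2$, we get $(1-x)s_\lambda[V]=p_\lambda/(1-x^2)$ with $p_\lambda\in\mathbb N[[x]]$. By (\ref{hg}),
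\[\sum_gh_gx^{g+2}=\frac1{1-x^2}\sum_\lambda C_\lambda p_\lambda.\]
Hence $h_{g+2}\geq h_g\geq0$ for all $g$. Since $h_8=1$, this settles all even $g\geq8$, and it remains to show that $h_{11}\geq1$.

By (\ref{hg}), some product $C_\lambda p_\lambda$ begins in degree exactly 10. Then $s_\lambda[V]$ begins in degree at most 8, so by (\ref{V}) it is one of
\[V_\std V_\sgn,\quad V_\std V_1,\quad s_{1,1}[V_\std],\quad s_2[V_\std],\quad s_2[V_\sgn].\]
The corresponding series $p_\lambda$ begin in degrees $7,8,7,6,8$, and have nonzero coefficients in degrees $8,9,8,9,11$ respectively. So $C_\lambda p_\lambda$ has a nonzero coefficient in degree 11 or 13. In either case $h_{11}\geq1$.
\end{proof}

\section{Combining results and verification.}\label{results}
\begin{theorem}\label{main}
Let $g\geq5$. Then $|\cT_g(\FF_q)|$ is a polynomial in $q$ if and only if $g\leq7$. For all $q$,
\begin{align*}
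|\cT_6(\FF_q)|&=q^{13}+q^{12}+q^{11}-q^{10}+q^2-2,\\
|\cT_7(\FF_q)|&=q^{15}+q^{14}+q^{13}-q^{12}-q^{11}+q^3-q^2+1,
\end{align*}
and for all $q$ prime to $6$,
\begin{align*}
|\cT_8(\FF_q)|&=q^{17}+q^{16}+q^{15}-q^{14}-q^{13}-q^4-q^2-2q-4-\eps-\theta,\\
|\cT_9(\FF_q)|&=q^{19}+q^{18}+q^{17}-q^{15}+4q^3+2q^2+3+q\eps+(q+1)\theta.
\end{align*}
For $g\geq8$ no polynomial agrees with $|\cT_g(\FF_p)|$ at all but finitely many primes $p$.
\end{theorem}
\begin{proof}
The counts for $5\leq g\leq9$ follow from Lemmas~\ref{formula} and~\ref{values}. If $|\cT_g(\FF_p)|$ were a polynomial for almost all $p$, then $[\cT_g]$ would be a combination of powers of $\QQ_\ell(-1)$. For $g=8$ and $g\geq10$ it contains $\eps$ with multiplicity $-h_g\neq0$, by Proposition~\ref{positive}. For $g=9$ it contains $q\eps$, which cannot cancel against $(q+1)\theta$ because $\theta$ has odd weight.
\end{proof}

The formulas can be checked in several ways. For $g=5$, Lemmas~\ref{formula} and~\ref{values} give
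\[q^{11}+q^{10}+q^9-(q^9+q^8)-q+(q+1)=q^{11}+q^{10}-q^8+1,\]
which is Wennink's theorem, obtained here without plane quintics. For $g=6$ and $q=2$ we get $13314$, the total mass of the trigonal strata in the census \cite{HKL}. Finally, the coefficients of $t^3,\ldots,t^7$ in $F_2$ are determined both by (\ref{sym}) and by the six contributions of Lemma~\ref{F2}. Both computations give $q^3-q$ times $0,0,0,-q^2,q^3$.

\end{document}
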